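\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=violet]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\A}{\mathcal A}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ttt}{\boldsymbol\tau}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NCi}{\mathrm{NC}_{\mathrm{irr}}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Branch}{\mathsf{Branch}}
\newcommand{\Skel}{\mathsf{Skel}}
\newcommand{\Lt}{\operatorname{left}}
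\newcommand{\Rt}{\operatorname{right}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\runs}{\operatorname{druns}}
\newcommand{\Fup}{F^{\uparrow}}

\begin{document}

\title{Deformed and Monotone Cumulants as Tree Enumerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Lee proved that the Boolean, free, and classical cumulants of centered variables enumerate three families of binary plane trees with respect to a common weighted troupe. We show that these are three instances of one identity, which holds without centering for a class of cumulants depending on infinitely many parameters. For Nica's $q$-cumulants, the exponent of $q$ counts the inversions that remain after stack-sorting. We also extend the result to monotone cumulants. This yields a cancellation-free formula for classical cumulants in terms of monotone cumulants, which was left open by Arizmendi, Hasebe, Lehner, and Vargas.
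\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \dfn{noncommutative probability space} over a commutative ring $\KK$ consists of a unital $\KK$-algebra $\A$ and a unital linear functional $\varphi\colon\A\to\KK$. The joint moments of elements $X_1,\ldots,X_n\in\A$ can be encoded by their \emph{classical}, \emph{free}, \emph{Boolean}, or \emph{monotone cumulants}, written $K_n$, $R_n$, $B_n$, and $H_n$. Each family is adapted to its own notion of independence. Formulas converting one family into another were found by Lehner \cite{Lehner}, Belinschi and Nica \cite{BN}, Josuat-Verg\`es \cite{JV}, Arizmendi, Hasebe, Lehner, and Vargas \cite{AHLV}, and Celestino, Ebrahimi-Fard, Patras, and Perales Anaya \cite{CEPP}.

Defant \cite{Defant} connected these conversions with families of binary plane trees called \emph{troupes}, and through them with West's stack-sorting map $s$. Defant and Lee \cite[Theorem~4.1]{DL} then proved that three conditions on a \emph{weighted troupe} are equivalent: that $-B_n$ enumerates branches, that $-R_n$ enumerates binary plane trees, and that $-K_n$ enumerates decreasing binary plane trees. Their conditions force all variables to have mean $0$, and their proof matches two known conversion formulas with trees by two separate bijections.

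Our main theorem (\cref{thm:main}) strengthens this result in three directions. The principal one is that the three kinds of cumulants are replaced by a whole class. We introduce an arbitrary function $\theta$ of two sets, called a \emph{rule}, which gives a weight to each set partition and also to each decreasing tree. We prove that the cumulants defined by the partition weights enumerate trees with the tree weights. The rules $\theta=0$ and $\theta=1$ give Boolean and classical cumulants, and a third rule gives free cumulants. In addition, we remove the restriction on the means, and we add a condition on monotone cumulants. We also show that the troupe hypothesis is necessary, up to an obvious symmetry (\cref{prop:necessary}).

One rule produces the cumulants $C_n^q$ that go back to Nica \cite{Nica}, which are free at $q=0$ and classical at $q=1$. In this case our identity reads
\begin{equation}\label{eq:introq}
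-C^q_n=\sum_{\sigma\in\Sym_{n-1}}q^{\inv(s(\sigma))}\prod_{W\in\runs(n\sigma)}(-B_W),
\end{equation}
where $\runs(n\sigma)$ is the partition of the permutation $n\sigma(1)\cdots\sigma(n-1)$ into descending runs. At $q=0$, this is the Boolean-to-free formula of \cite{BN}. At $q=1$, it is the Boolean-to-classical formula \cite[Corollary~1.6]{AHLV}, with the order of $\{1,\ldots,n\}$ reversed. These are the two formulas used in \cite{DL}; our proof assumes neither.

The same trees settle a problem from \cite{AHLV}. That article leaves open the description of the coefficients $\beta(\pi)$ in the expansion $K_n=\sum_\pi\beta(\pi)H_\pi$. Its Theorem~1.7 evaluates them when $\pi$ is reducible, has no nestings, or is noncrossing of depth at most $2$, and we know of no later solution. In \cref{cor:beta}, we prove that
\[
\beta(\pi)=(-1)^{|\pi|-1}\sum_{\substack{\sigma\in\Sym_{n-1}\\ \runs(n\sigma)=\pi}}\frac{1}{\Fup(n\sigma)!},
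\]
where $\Fup(n\sigma)!$ is the product of the hook lengths of a forest that is read directly from the permutation. It follows that $\beta(\pi)$ is nonzero, with sign $(-1)^{|\pi|-1}$, for every irreducible $\pi$.

\cref{sec:background} collects definitions and introduces rules. \cref{sec:insertion} extends insertion and troupes so that the empty tree can carry a weight. The main theorem is proved in \cref{sec:main}, and \cref{sec:change} gives its counterparts in which free or monotone cumulants take the place of Boolean cumulants. \cref{sec:perms} translates the results into statements about permutations, and \cref{sec:distributions} applies them to particular distributions.

\section{Background}\label{sec:background}

\subsection{Partitions}

Write $[n]=\{1,\ldots,n\}$. Let $Y$ be a nonempty finite totally ordered set, and let $\Pi(Y)$ be the set of its partitions. The \dfn{span} of a block is the smallest interval of $Y$ containing it. An \dfn{interval partition} is one whose blocks are intervals. A partition is \dfn{irreducible} if no nonempty proper initial segment of $Y$ is a union of blocks. It is \dfn{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. We write $\NC(Y)$ for the noncrossing partitions and $\NCi(Y)$ for the irreducible ones among them. The cardinality of $\NCi(Y)$ is the Catalan number of index $|Y|-1$.

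In a noncrossing partition, each element belongs to the block with the smallest span containing it. This identifies $\NCi(Y)$ with the families of nonempty intervals that include $Y$ and in which any two members are either disjoint or nested with no common endpoint. Inclusion of spans makes the blocks of $\eta\in\NC(Y)$ into a rooted forest, the \dfn{nesting forest} $F(\eta)$, which is a tree when $\eta$ is irreducible. Its roots are the \dfn{outer} blocks, and its other vertices are the \dfn{inner} blocks. We identify an inner block with the edge joining it to its parent.

The \dfn{hook length} of a vertex of a rooted forest $F$ is the number of its descendants, itself included. Let $F!$ be the product of the hook lengths. If the vertices receive independent uniform numbers in $[0,1]$, then $1/F!$ is the probability that these numbers increase along every edge, moving away from the roots. For a set $E$ of edges, $F[E]$ is the forest with all the vertices of $F$ and edge set $E$, and $F/E$ is obtained by contracting $E$.

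The following standard lemma describes the order $\ll$ of \cite{BN}.

\begin{lemma}\label{lem:merge}
Let $\eta\in\NCi(Y)$, let $E$ be a set of inner blocks, and form $\eta^E$ by merging each block in $E$ with its parent. Then $\eta^E\in\NCi(Y)$, its spans are those of the blocks of $\eta$ outside $E$, and $F(\eta^E)=F(\eta)/E$. The nesting trees of the restrictions $\eta|_V$, for $V\in\eta^E$, are the components of $F(\eta)[E]$. The map
\[(\eta,E)\mapsto\big(\eta^E,(\eta|_V)_{V\in\eta^E}\big)\]
is a bijection onto the set of pairs $(\pi,(\eta_V)_{V\in\pi})$ with $\pi\in\NCi(Y)$ and $\eta_V\in\NCi(V)$.
\end{lemma}

\begin{proof}
In terms of intervals, merging deletes the spans of the blocks in $E$. This gives everything except the last assertion. Given $(\pi,(\eta_V))$, the union $\eta$ of the partitions $\eta_V$ lies in $\NCi(Y)$. If a block of $\eta$ disjoint from $V$ has an element of $V$ in its span, then that span contains all of $V$. Hence an inner block of $\eta_V$ has the same parent in $\eta$ as in $\eta_V$. The unique preimage is therefore $(\eta,E)$, where $E$ consists of the inner blocks of all the $\eta_V$.
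\end{proof}

\subsection{Cumulants}

Fix $X_1,\ldots,X_n\in\A$. For $U=\{u_1<\cdots<u_k\}\subseteq[n]$, put $\varphi_U=\varphi(X_{u_1}\cdots X_{u_k})$. Given scalars $Z_U$ indexed by the nonempty subsets of $[n]$, write
\[Z_\pi=\prod_{W\in\pi}Z_W\qquad\text{and}\qquad(-Z)_\pi=\prod_{W\in\pi}(-Z_W).\]
The classical, free, Boolean, and monotone cumulants are defined recursively by
\[
\varphi_U=\sum_{\pi\in\Pi(U)}K_\pi=\sum_{\pi\in\NC(U)}R_\pi=\sum_{\substack{\pi\in\Pi(U)\\ \text{interval}}}B_\pi=\sum_{\pi\in\NC(U)}\frac{H_\pi}{F(\pi)!};
\]
see \cite{AHLV,HS}. We also write $K_k(X_{u_1},\ldots,X_{u_k})$ for $K_U$, and likewise for the others. Whenever monotone cumulants appear, we assume that $\KK$ is a $\mathbb Q$-algebra. Grouping partitions by their irreducible components gives the known identities (see \cite{Lehner,BN} and \cite[Theorem~1.1]{AHLV})
\begin{equation}\label{eq:BRH}
B_U=\sum_{\eta\in\NCi(U)}R_\eta=\sum_{\eta\in\NCi(U)}\frac{H_\eta}{F(\eta)!}.
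\end{equation}

For a rooted tree $F$, the number of maps $F\to[N]$ that strictly increase along every edge is a polynomial $\Omega_F(N)$. Its linear coefficient $\omega(F)$ is the \dfn{Murua coefficient} of $F$ \cite{Murua}. The next formula is due to Celestino, Ebrahimi-Fard, Patras, and Perales Anaya \cite{CEPP}. We include a short proof.

\begin{proposition}\label{prop:murua}
We have $H_U=\sum_{\eta\in\NCi(U)}\omega(F(\eta))B_\eta$.
\end{proposition}

\begin{proof}
Substitute \eqref{eq:BRH} into the right-hand side. By \cref{lem:merge}, the resulting coefficient of $H_\eta$ is $\sum_E\omega(F/E)/F[E]!$, where $F=F(\eta)$. The points of $(0,N]^F$ that increase along every edge form a region of volume $N^{|F|}/F!$. Sort these points according to the ceilings of their coordinates, letting $E$ be the set of edges whose endpoints have equal ceilings. This gives $N^{|F|}/F!=\sum_E\Omega_{F/E}(N)/F[E]!$. The linear coefficient is $1$ if $|F|=1$ and is $0$ otherwise.
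\end{proof}

\subsection{Rules}\label{subsec:rules}

A \dfn{rule} is an arbitrary function $\theta$ that assigns an element $\theta(A,W)\in\KK$ to each pair of disjoint nonempty finite sets of positive integers with $\max A<\max W$. We also set $\theta(\varnothing,W)=1$. For a block $W$ of a partition $\pi$, let
\[O_\pi(W)=\{a: a<\max W,\text{ and the block containing $a$ has maximum greater than }\max W\}.\]
When $\pi$ is read from left to right, $O_\pi(W)$ consists of the elements still waiting for their blocks to end at the moment when $W$ ends. Define the weight of $\pi$ and the \dfn{$\theta$-cumulants} $C^\theta_U$ by
\begin{equation}\label{eq:theta}
\theta(\pi)=\prod_{W\in\pi}\theta(O_\pi(W),W),\qquad \varphi_U=\sum_{\pi\in\Pi(U)}\theta(\pi)\,C^\theta_\pi.
\end{equation}
A partition with one block has weight $1$, so these equations have a unique solution. We write $C_n^\theta(X_1,\ldots,X_n)=C^\theta_{[n]}$. Here are the main examples.
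\begin{enumerate}
\item The rule $\theta=1$ gives classical cumulants.
\item The rule $\theta=0$ gives Boolean cumulants, because $\pi$ is an interval partition if and only if all the sets $O_\pi(W)$ are empty.
\item Let $\theta(A,W)=q^{c(A,W)}$, where $c(A,W)=|\{(w,a)\in W\times A:w<a\}|$. We denote the resulting cumulants by $C^q_U$. The exponent in $\theta(\pi)$ counts the quadruples $w<a<\max W<\max V$ with $W,V\in\pi$, $w\in W$, and $a\in V$. It vanishes exactly when $\pi$ is noncrossing, so $q=0$ gives free cumulants. The exponent is the mirror image of Nica's left-reduced crossing number. For one variable, the $C_n^q$ are thus the coefficients of his $R_q$-transform, up to normalization by $q$-factorials \cite{Nica}.
\item More generally, given scalars $q_{wa}$ for $w<a$, we call
\[\theta(A,W)=\prod_{w\in W,\ a\in A,\ w<a}q_{wa}\]
an \dfn{inversion rule}. With $q_{wa}\in\{0,1\}$, one obtains the partition weights that govern mixtures of classical and free independence \cite{SW}.
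\item The rule $\theta(A,W)=q^{c(A,W)}t^{|\{a\in A\,:\,a<\min W\}|}$ gives classical, free, and Boolean cumulants at $(q,t)=(1,1)$, $(0,1)$, and $(0,0)$. It weights a perfect matching by its crossings and nestings, as in the $(q,t)$-Gaussian moments of Blitvi\'c \cite{Blitvic}.
\end{enumerate}
Monotone cumulants do not come from a rule. The partitions $13|2$ and $14|3$ would force $\theta(\{1\},\{2\})=\theta(\{1\},\{3\})=1/2$, whereas $14|2|3$ has monotone weight $1/3$.

\subsection{Binary Plane Trees}

A \dfn{binary plane tree} is either empty or a root together with a left and a right subtree, each a binary plane tree. We write $\Lt(v)$ and $\Rt(v)$ for the vertex sets of the two subtrees of a vertex $v$. The \dfn{inorder} reads $\Lt(v)$, $v$, $\Rt(v)$ recursively, and the \dfn{postorder} reads $\Lt(v)$, $\Rt(v)$, $v$. A tree whose vertices are positive integers is \dfn{decreasing} if every child is smaller than its parent. Each $\sigma\in\Sym_n$ is the inorder reading of a unique decreasing tree, and the \dfn{stack-sorting map} sends $\sigma$ to the postorder reading $s(\sigma)$ of that tree. An \dfn{inversion} of a word is a pair of letters appearing in decreasing order, and $\inv$ counts these pairs.

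\section{Insertion and Troupes with Marked Vertices}\label{sec:insertion}

The definitions in this section follow \cite{Defant,DL}, except that we allow the empty tree to be inserted. Marks record where this has happened.

A \dfn{marked tree} is a binary plane tree in which some vertices are marked, each marked vertex having a left child and no right child. A \dfn{fork} is a vertex that is marked or has two children. A \dfn{branch} is a marked tree with no forks; it may be empty. We adjoin to each marked tree $T$ a symbol $\boxminus$ with $\Rt(\boxminus)=T$. Given a set $I$, an \dfn{$I$-coloring} of $T$ is a map $T\sqcup\{\boxminus\}\to I$.

Let $T_1,T_2$ be $I$-colored marked trees, and let $v\in T_1$. The \dfn{insertion} $\nabla_v(T_1,T_2)$ is formed by putting a new vertex $v^*$ in the position of $v$, making $v$ (with its subtrees) the left child of $v^*$, and attaching $T_2$ as the right subtree of $v^*$. The vertex $v^*$ receives the color of $\boxminus$ in $T_2$, and it is marked if $T_2$ is empty. All other colors and marks are retained. A \dfn{weighted troupe} is a $\KK$-valued function $\ttt$ on $I$-colored marked trees that always satisfies
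\[\ttt(\nabla_v(T_1,T_2))=\ttt(T_1)\ttt(T_2).\]
If $\ttt$ vanishes on the empty trees, then it vanishes on every tree with a mark. Such functions are exactly the weighted troupes of \cite{DL}.

Call the forks of $T$ and the symbol $\boxminus$ the \dfn{heads} of $T$. For a head $v$, let $W_v$ consist of $v$ and the non-forks $x$ for which $v$ is the nearest head with $x\in\Rt(v)$. These sets form a partition $\pi(T)$ of $T\sqcup\{\boxminus\}$. They are also the vertices of a rooted tree $F(T)$: the parent of $W_v$ is $W_u$, where $u$ is the nearest head with $v\in\Rt(u)$.

The \dfn{insertion factor} $T_v$ is obtained from the subtree $\Rt(v)$ by repeatedly deleting a fork together with its right subtree and putting its left child in its place. It is a branch with vertex set $W_v\setminus\{v\}$, and we give its symbol $\boxminus$ the color of $v$. A non-fork has a left (or right) child in its factor exactly when it has one in $T$. The factors of $\nabla_v(T_1,T_2)$ are those of $T_1$ together with those of $T_2$, and every tree with a fork is an insertion of two smaller trees. Hence, as in \cite[Section~3]{DL}, every function on colored branches extends uniquely to a weighted troupe, by
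\begin{equation}\label{eq:factor}
\ttt(T)=\prod_{v\text{ a head}}\ttt(T_v).
\end{equation}

Let $U$ be a nonempty finite set of positive integers. Let $\Dec(U)$ be the set of decreasing marked trees with vertex set $U\setminus\{\max U\}$. We identify $\boxminus$ with $\max U$, so that $\pi(T)\in\Pi(U)$. Let $\rho(T)$ be the postorder reading of $T$ followed by $\max U$. For a rule $\theta$, define
\[\theta(T)=\prod_{v\text{ a fork}}\theta\big(\Lt(v),\,\Rt(v)\cup\{v\}\big).\]
The inversions of $\rho(T)$ are precisely the pairs $a>w$ with $a\in\Lt(v)$ and $w\in\Rt(v)$ for some fork $v$, and this fork is unique. Therefore,
\begin{equation}\label{eq:inv}
\theta(T)=\prod_{\text{inversions }a>w\text{ of }\rho(T)}q_{wa}\qquad\text{for an inversion rule }\theta.
\end{equation}

Given $i_1,\ldots,i_n\in I$, let $\Dec(i_1,\ldots,i_n)$ be the set $\Dec([n])$ with each $u\in[n]$ colored $i_u$. Let $\Post(i_1,\ldots,i_n)$ be the subset on which $\rho(T)$ is increasing, and let $\Branch(i_1,\ldots,i_n)$ be the subset of branches. For $W\subseteq[n]$, let $i_W$ be the subword indexed by $W$, and put $\ttt_W=\sum_{T\in\Branch(i_W)}\ttt(T)$.

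To \dfn{swing} a tree at a non-fork with one child is to move that child to the other side. Swinging preserves $\pi(T)$, $F(T)$, $\rho(T)$, and $\theta(T)$. Each class of $\Dec(U)$ under swinging contains exactly one tree in which no non-fork has a left child. We call this tree a \dfn{skeleton}. Its forks are exactly the vertices with left children, so its marks carry no information. Thus the set $\Skel(U)$ of skeletons is simply the set of all decreasing binary plane trees on $U\setminus\{\max U\}$. As $T$ ranges over the swing class of $S\in\Skel([n])$, its factors range independently over the sets $\Branch(i_W)$ for $W\in\pi(S)$. By \eqref{eq:factor},
\begin{equation}\label{eq:swing}
\sum_{T\text{ in the swing class of }S}\ttt(T)=\prod_{W\in\pi(S)}\ttt_W.
\end{equation}

We next describe the skeletons with a given postorder. Let $\rho$ be an ordering of $U$ that ends with $\max U$, and let $\NCi(\rho)$ denote $\NCi(U)$ with respect to this ordering. Write $x^-$ for the letter preceding $x$ in $\rho$, and write $f(W)$ and $\ell(W)$ for the first and last letters of a block $W$. We call $\eta\in\NCi(\rho)$ \dfn{admissible} if
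\begin{enumerate}
\item[(A1)] $x^-<x$ whenever $x$ is not the first letter of its block, and
\item[(A2)] $f(W)^-<\ell(W)$ for every inner block $W$.
\end{enumerate}
When $\rho$ is increasing, the following bijection is essentially the inverse of the map $\Psi$ in \cite{DL}.

\begin{lemma}\label{lem:word}
The map $S\mapsto\pi(S)$ is a bijection from $\{S\in\Skel(U):\rho(S)=\rho\}$ to the set of admissible partitions in $\NCi(\rho)$. The nesting tree of $\pi(S)$ is $F(S)$, the left child of a fork $v$ is $f(W_v)^-$, and each block of $\pi(S)$ appears in $\rho$ in increasing order.
\end{lemma}

\begin{proof}
First consider all binary plane trees $S$, decreasing or not, whose postorder followed by $\max U$ is $\rho$. Regard the vertices with left children as forks, and regard the root of $S$ as the right child of $\max U$. For each head $v$, the set $J_v=\Rt(v)\cup\{v\}$ is an interval of $\rho$ ending at $v$. If $v$ is a fork, then the letter just before $J_v$ is the left child of $v$. Two such intervals are disjoint unless one head, say $v'$, lies in $\Rt(v)$ for the other head $v$. In that case $J_{v'}$ lies in $J_v$ and avoids its endpoints, since it is preceded by $\Lt(v')\subseteq J_v$ and is followed later by $v$. Each letter belongs to $W_v$ for the smallest $J_v$ containing it. Hence $\pi(S)\in\NCi(\rho)$, with spans $J_v$ and nesting tree $F(S)$.

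We claim that $x$ has a right child if and only if $x$ is not first in its block; that child is then $x^-$. This is clear for heads. Suppose $x\in W_v$ is not a head. Every $y\in\Rt(v)$ preceding $x$ is a descendant of $x$. Indeed, otherwise the lowest common ancestor of $y$ and $x$ would be a fork $v'\in\Rt(v)$ with $x\in\Rt(v')$, contrary to $x\in W_v$. Since $x$ has no left child, the claim follows.

Thus $\pi(S)$ determines all the edges of $S$. The map is therefore injective, and it is onto $\NCi(\rho)$ because both sets are counted by the same Catalan number. Conditions (A1) and (A2) say that the right and left edges, respectively, are decreasing. Finally, we saw that each letter of a block is a descendant of all its later letters, so blocks are increasing when $S$ is decreasing.
\end{proof}

\section{Deformed and Monotone Cumulants as Tree Enumerations}\label{sec:main}

We can now state the main result. The rules $\theta=1$, $\theta=0^{c(A,W)}$, and $\theta=0$ reduce the sum in \eqref{item2} below to the sums of $\ttt$ over $\Dec$, $\Post$, and $\Branch$, respectively. So \cite[Theorem~4.1]{DL} is the special case in which only these three rules are used and $\ttt$ vanishes on the empty trees.

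\begin{theorem}\label{thm:main}
Let $(\A,\varphi)$ be a noncommutative probability space over $\KK$, let $(X_i)_{i\in I}$ be a family of elements of $\A$, and let $\ttt$ be a weighted troupe. The following conditions are equivalent, where each equation is required for all $n\geq1$ and all $i_1,\ldots,i_n\in I$.
\begin{enumerate}[(i)]
\item\label{item1} We have $\displaystyle -B_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Branch(i_1,\ldots,i_n)}\ttt(T)$.
\item\label{item2} For every rule $\theta$, we have
\[-C_n^\theta(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Dec(i_1,\ldots,i_n)}\theta(T)\,\ttt(T).\]
\item\label{item3} The equations in \eqref{item2} hold for at least one rule $\theta$.
\end{enumerate}
If $\KK$ is a $\mathbb Q$-algebra, then they are also equivalent to the following condition.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item\label{item4} We have $\displaystyle -H_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Post(i_1,\ldots,i_n)}(-1)^{|\pi(T)|-1}\omega(F(T))\,\ttt(T)$.
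\end{enumerate}
Moreover, every family $(X_i)_{i\in I}$ satisfies these conditions for some weighted troupe.
\end{theorem}

The heart of the proof is the following conversion formula.

\begin{theorem}\label{thm:skeleton}
For every rule $\theta$, all $X_1,\ldots,X_n\in\A$, and every nonempty $U\subseteq[n]$,
\[-C^\theta_U=\sum_{S\in\Skel(U)}\theta(S)\,(-B)_{\pi(S)}.\]
\end{theorem}

\begin{proof}
We embed each side in a two-parameter array and show that the arrays obey the same recurrence. On the partition side, this is a left-to-right reading of the kind that underlies the weighted-shift model in \cite{Nica}. Write $C=C^\theta$.

Every partition $\pi$ of $U$ is uniquely a union of irreducible partitions of the blocks of an interval partition. Each set $O_\pi(W)$ depends only on the component containing $W$, so $\theta(\pi)C_\pi$ is multiplicative over components. Comparing \eqref{eq:theta} with the definition of Boolean cumulants gives
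\begin{equation}\label{eq:irr}
B_U=\sum_{\substack{\pi\in\Pi(U)\\ \text{irreducible}}}\theta(\pi)\,C_\pi.
\end{equation}
Note also that $O_\pi(W)$ is empty exactly when the initial segment ending at $\max W$ is a union of blocks. Thus $\pi$ is irreducible if and only if $O_\pi(W)\neq\varnothing$ for every block $W$ that does not contain the largest element.

Let $A,D\subseteq[n]$, where $D\neq\varnothing$ and every element of $A$ is less than every element of $D$. Define
\[g(A,D)=-\sum_\pi\theta(\pi)\,C_\pi,\]
where $\pi$ ranges over the irreducible partitions of $A\cup D$ whose block maxima all lie in $D$. By \eqref{eq:irr} and the definition,
\begin{equation}\label{eq:boundary}
g(\varnothing,D)=-B_D\qquad\text{and}\qquad g(A,\{j\})=-C_{A\cup\{j\}}.
\end{equation}
Suppose $j$ is greater than all elements of $A$ and less than all elements of $D$. We claim that
\begin{equation}\label{eq:rec}
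g(A\cup\{j\},D)=g(A,\{j\}\cup D)+\sum_{\substack{A_1\sqcup A_2=A\\ A_1\neq\varnothing}}\theta(A_1,A_2\cup\{j\})\,g(A_1,D)\,g(A_2,\{j\}).
\end{equation}
Among the partitions contributing to $g(A,\{j\}\cup D)$, those in which $j$ is not a block maximum contribute $g(A\cup\{j\},D)$. Now let $\pi$ be any partition of $A\cup\{j\}\cup D$ whose smallest block maximum is $j$. The block of $j$ is $A_2\cup\{j\}$ for some $A_2\subseteq A$, and $O_\pi(A_2\cup\{j\})$ is $A_1=A\setminus A_2$. Deleting this block leaves a partition $\pi'$ of $A_1\cup D$ with all block maxima in $D$, and $O_{\pi'}(V)=O_\pi(V)$ for each $V\in\pi'$. Hence $\theta(\pi)=\theta(A_1,A_2\cup\{j\})\theta(\pi')$, and $\pi$ is irreducible if and only if $A_1\neq\varnothing$ and $\pi'$ is irreducible. The total contribution of these partitions is
\[\sum_{\substack{A_1\sqcup A_2=A\\ A_1\neq\varnothing}}\theta(A_1,A_2\cup\{j\})\,C_{A_2\cup\{j\}}\,g(A_1,D).\]
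Since $C_{A_2\cup\{j\}}=-g(A_2,\{j\})$, this proves \eqref{eq:rec}.

On the tree side, define
\[t(A,D)=\sum_S\theta(S)\,\big(-B_{W_0(S)\cup D}\big)\prod_{v\text{ a fork}}(-B_{W_v}),\]
where $S$ ranges over the skeletons with vertex set $A$, and $W_0(S)=W_\boxminus\setminus\{\boxminus\}$. Then $t(\varnothing,D)=-B_D$. A skeleton $S$ contributing to $t(A\cup\{j\},D)$ has root $j$. If $j$ has no left child, then its right subtree $S'$ is an arbitrary skeleton with vertex set $A$, and $W_0(S)=W_0(S')\cup\{j\}$. These skeletons contribute $t(A,\{j\}\cup D)$. Otherwise, $j$ is a fork whose subtrees $S_1,S_2$ are arbitrary skeletons on vertex sets $A_1\neq\varnothing$ and $A_2$. In this case,
\[W_0(S)=W_0(S_1),\qquad W_j=W_0(S_2)\cup\{j\},\qquad\theta(S)=\theta(A_1,A_2\cup\{j\})\,\theta(S_1)\,\theta(S_2),\]
and the other forks keep the blocks that they have in $S_1$ or $S_2$. Therefore $t$ satisfies \eqref{eq:rec} as well.

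Induction on the size of the first argument gives $g=t$. Taking $D=\{\max U\}$ and $A=U\setminus D$ in \eqref{eq:boundary} finishes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Fix a rule $\theta$ and a word $i_1,\ldots,i_n$, and take cumulants of the tuple $(X_{i_1},\ldots,X_{i_n})$. By \cref{thm:skeleton} and \eqref{eq:swing}, the left side of \eqref{item2} minus its right side is
\begin{equation}\label{eq:difference}
\sum_{S\in\Skel([n])}\theta(S)\Big(\prod_{W\in\pi(S)}(-B_W)-\prod_{W\in\pi(S)}\ttt_W\Big).
\end{equation}
Thus \eqref{item1} implies \eqref{item2}, which implies \eqref{item3}. Exactly one skeleton has no forks. Its term in \eqref{eq:difference} is $-B_{[n]}-\ttt_{[n]}$, and all other terms involve only shorter words. So \eqref{item3} implies \eqref{item1} by induction on $n$.

When $\rho$ is increasing, every partition in $\NCi(\rho)$ is admissible. By \cref{lem:word}, we may therefore rewrite \cref{prop:murua} as
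\[-H_{[n]}=\sum_{\substack{S\in\Skel([n])\\ \rho(S)\text{ increasing}}}(-1)^{|\pi(S)|-1}\omega(F(S))\,(-B)_{\pi(S)}.\]
The skeleton without forks again has coefficient $1$, so the same argument shows that \eqref{item1} and \eqref{item4} are equivalent.

For the last assertion, give the branch in $\Branch(i_1,\ldots,i_n)$ with no left edges the weight $-B_n(X_{i_1},\ldots,X_{i_n})$, give the other branches weight $0$, and extend by \eqref{eq:factor}.
\end{proof}

Since the proof treats one word at a time, the rule may also depend on the colors $i_1,\ldots,i_n$.

\begin{remark}
The weights in \eqref{item4} can be negative, and this cannot be avoided. If $F$ is a root with four leaves, then $\Omega_F(N)=\sum_{j=0}^{N-1}j^4$, so $\omega(F)=-1/30$. This is the coefficient of $(-B)_{16|2|3|4|5}$ in $-H_6$.
\end{remark}

The sums in \cref{thm:main} depend only on the totals of $\ttt$ over swing classes. Apart from this, the troupe hypothesis cannot be weakened.

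\begin{proposition}\label{prop:necessary}
Let $\ttt$ be an arbitrary $\KK$-valued function on $I$-colored marked trees that satisfies condition \eqref{item2} of \cref{thm:main}. Let $\ttt'$ be the weighted troupe that agrees with $\ttt$ on branches. Then $\ttt$ and $\ttt'$ have the same sum over every swing class.
\end{proposition}

\begin{proof}
Taking $\theta=0$ shows that $\ttt'$ satisfies \eqref{item1}, and hence \eqref{item2}. Fix $i_1,\ldots,i_n$. For $S\in\Skel([n])$, let $d(S)$ be the sum of $\ttt-\ttt'$ over the swing class of $S$. Then $\sum_S\theta(S)d(S)=0$ for every rule $\theta$.

Let $P(S)$ be the set of pairs $(\Lt(v),\Rt(v)\cup\{v\})$ for the forks $v$ of $S$. This set determines $S$. Indeed, the root is the largest vertex; if it is a fork, then $P(S)$ records the vertex sets of its subtrees, and otherwise all remaining vertices lie in its right subtree. One then continues recursively. Taking $\theta$ to be the indicator function of $P(S_0)$ gives $\sum_{P(S)\subseteq P(S_0)}d(S)=0$. By induction on the number of forks, $d(S_0)=0$ for every $S_0$. Every swing class occurs for some word, as one sees by numbering the vertices in postorder.
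\end{proof}

\section{Changing the Generating Cumulants}\label{sec:change}

In \cref{thm:main}, the branches are counted by Boolean cumulants. For inversion rules, we now give this role to free or monotone cumulants while keeping all tree weights positive.

Call a fork $v$ of $T\in\Dec(U)$ \dfn{rising} if its left child is less than $\min W_v$. Let $\Fup(T)$ be the spanning forest of $F(T)$ that keeps the edge from $W_v$ to its parent exactly when $v$ is rising. Swinging does not change this forest.

\begin{theorem}\label{thm:change}
For every inversion rule $\theta$, we have
\begin{align}
-C^\theta_U&=\sum_{\substack{S\in\Skel(U)\\ \textup{no rising forks}}}\theta(S)\,(-R)_{\pi(S)},\label{eq:fromfree}\\
-C^\theta_U&=\sum_{S\in\Skel(U)}\frac{\theta(S)}{\Fup(S)!}\,(-H)_{\pi(S)}.\label{eq:frommono}
\end{align}
\end{theorem}

For $\theta=1$, formula \eqref{eq:fromfree} is another form of Josuat-Verg\`es's expansion \cite{JV} and of Defant's formula in terms of valid hook configurations \cite{Defant}.

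\begin{proof}
By \eqref{eq:BRH}, we have
\begin{equation}\label{eq:sub}
-B_V=\sum_{\eta\in\NCi(V)}(-1)^{|\eta|-1}\gamma(F(\eta))\,(-Z)_\eta,
\end{equation}
where either $Z=R$ and $\gamma(F)=1$, or $Z=H$ and $\gamma(F)=1/F!$. In both cases $\gamma$ is multiplicative over the components of a forest. By \eqref{eq:inv}, the weight $\theta(S)$ depends only on $\rho=\rho(S)$; denote it by $\theta_\rho$. \cref{thm:skeleton,lem:word} give
\[-C_U^\theta=\sum_\rho\theta_\rho\sum_{\substack{\pi\in\NCi(\rho)\\ \text{admissible}}}\ \prod_{V\in\pi}(-B_V).\]
Each block $V$ of an admissible partition is increasing in $\rho$, so $\NCi(V)$ has the same meaning for $\rho$ as for the usual order. We may therefore substitute \eqref{eq:sub} and apply \cref{lem:merge} to the ordering $\rho$. This yields
\begin{equation}\label{eq:expanded}
-C_U^\theta=\sum_\rho\theta_\rho\sum_{\eta\in\NCi(\rho)}(-Z)_\eta\sum_{E:\ \eta^E\text{ admissible}}(-1)^{|E|}\gamma\big(F(\eta)[E]\big).
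\end{equation}

We claim that $\eta^E$ is admissible if and only if $\eta$ is admissible and $f(W)^-<f(W)$ for all $W\in E$. The spans of $\eta^E$ are those of the blocks of $\eta$ outside $E$. Hence (A1) for $\eta^E$ is equivalent to (A1) for $\eta$ together with the inequalities $f(W)^-<f(W)$ for $W\in E$. Likewise, (A2) for $\eta^E$ is (A2) for the inner blocks of $\eta$ outside $E$. It remains to check (A2) for $W\in E$ when $\eta^E$ is admissible. The block of $\eta^E$ containing $W$ is then increasing in $\rho$, so $f(W)^-<f(W)\leq\ell(W)$. This proves the claim.

By the claim and \cref{lem:word}, the pairs $(\rho,\eta)$ that contribute to \eqref{eq:expanded} correspond to skeletons $S$, and $E$ ranges over all subsets of the edge set $E^\uparrow$ of $\Fup(S)$. Thus
\[-C^\theta_U=\sum_{S\in\Skel(U)}\theta(S)\,(-Z)_{\pi(S)}\sum_{E\subseteq E^\uparrow}(-1)^{|E|}\gamma\big(F(S)[E]\big).\]
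If $\gamma=1$, the inner sum is $1$ when $E^\uparrow$ is empty and is $0$ otherwise. This proves \eqref{eq:fromfree}.

If $\gamma(F)=1/F!$, give the vertices of $F(S)$ independent uniform numbers in $[0,1]$. Then $\gamma(F(S)[E])$ is the probability that the numbers increase along every edge in $E$. By inclusion--exclusion, the inner sum is the probability that they decrease along every edge in $E^\uparrow$. The symmetry $x\mapsto1-x$ shows that this probability is $1/\Fup(S)!$, which proves \eqref{eq:frommono}.
\end{proof}

\begin{corollary}
Let $\ttt$ be a weighted troupe, and let $\theta$ be an inversion rule. Then
\[-H_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Branch(i_1,\ldots,i_n)}\ttt(T)\]
holds for all words if and only if
\[-C^\theta_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Dec(i_1,\ldots,i_n)}\frac{\theta(T)\,\ttt(T)}{\Fup(T)!}\]
holds for all words. The same is true with $R_n$ in place of $H_n$ if the last sum is restricted to trees with no rising forks.
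\end{corollary}

\begin{proof}
Repeat the argument following \eqref{eq:difference}, using \cref{thm:change} in place of \cref{thm:skeleton}.
\end{proof}

\begin{remark}
The positivity in \eqref{eq:fromfree} does not extend to the expansion of $C^q$ in terms of $C^p$ for $0<p<q\leq1$. Substituting \eqref{eq:irr} for the parameter $p$ into \cref{thm:skeleton} for the parameter $q$ shows that the coefficient of $(-C^p)_{13|25|46}$ in $-C^q_6$ is
\[q^4-pq^3-pq+p^2=(q-p)(q^3-p).\]
For each $p\in(0,1)$, this changes sign as $q$ runs from $p$ to $1$.
\end{remark}

\section{Applications to Permutations}\label{sec:perms}

For $\sigma\in\Sym_{n-1}$, let $n\sigma\in\Sym_n$ be obtained by placing $n$ in front of $\sigma$. Let $\runs(n\sigma)$ be the partition of $[n]$ into the maximal decreasing consecutive subwords of $n\sigma$, which we call \dfn{runs}. For each run $W$ other than the first, let $p(W)$ be the nearest entry to the left of $W$ that exceeds $\max W$. Define a rooted forest $\Fup(n\sigma)$ on the set of runs as follows. If all entries lying between $p(W)$ and $W$ are less than $\min W$, then the parent of $W$ is the run containing $p(W)$. All other runs are roots.

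\begin{theorem}\label{thm:perms}
For all $X_1,\ldots,X_n\in\A$, we have
\[-C_n^q=\sum_{\sigma\in\Sym_{n-1}}q^{\inv(s(\sigma))}(-B)_{\runs(n\sigma)}=\sum_{\sigma\in\Sym_{n-1}}\frac{q^{\inv(s(\sigma))}}{\Fup(n\sigma)!}\,(-H)_{\runs(n\sigma)}.\]
\end{theorem}

\begin{proof}
Let $S\in\Skel([n])$ have inorder reading $\sigma$. By \eqref{eq:inv}, its weight is $q^{\inv(s(\sigma))}$. In view of \cref{thm:skeleton,thm:change}, it suffices to show that $\pi(S)=\runs(n\sigma)$ and $\Fup(S)=\Fup(n\sigma)$.

For a vertex $x$, let $y$ be its nearest ancestor with $x\in\Rt(y)$, allowing $y=n$. The entries of $n\sigma$ between $y$ and $x$ are exactly the elements of $\Lt(x)$. In particular, $y$ is the nearest larger entry to the left of $x$, and $x$ begins a run if and only if it is a fork. Moreover, the nearest head with $x$ in its right subtree is the head of the block containing $y$. If $x$ is not a fork, then it therefore lies in the same block as the entry preceding it. This proves that the blocks are the runs. If $x$ is a fork, then $y=p(W_x)$, and the parent of $W_x$ in $F(S)$ is the run containing $y$. The left child of $x$ is $\max\Lt(x)$, so $x$ is rising exactly when all entries between $p(W_x)$ and $W_x$ are less than $\min W_x$.
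\end{proof}

The coefficients $\beta(\pi)$ in the universal expansion $K_n=\sum_{\pi\in\Pi([n])}\beta(\pi)H_\pi$ are unique, because the cumulants $H_U$ of the generators of a free algebra can be prescribed arbitrarily.

\begin{corollary}\label{cor:beta}
For every $\pi\in\Pi([n])$, we have
\[\beta(\pi)=(-1)^{|\pi|-1}\sum_{\substack{\sigma\in\Sym_{n-1}\\ \runs(n\sigma)=\pi}}\frac1{\Fup(n\sigma)!}.\]
In particular, $(-1)^{|\pi|-1}\beta(\pi)\geq1/|\pi|!$ if $\pi$ is irreducible, and $\beta(\pi)=0$ otherwise.
\end{corollary}

\begin{proof}
The formula is the case $q=1$ of \cref{thm:perms}. Each summand is at least $1/|\pi|!$, so we need only show that the sum is nonempty exactly when $\pi$ is irreducible. If $[k]$ were a union of runs of $n\sigma$ with $1\leq k<n$, then the leftmost of these runs would be preceded by a larger entry, which is impossible.

Conversely, suppose $\pi$ is irreducible. Let $V_1$ be the block containing $n$. As long as $\min V_j>1$, irreducibility provides a block $V_{j+1}$ with $\min V_{j+1}<\min V_j<\max V_{j+1}$. This process ends with the block containing $1$. List $V_1,V_2,\ldots$ and then the remaining blocks in increasing order of their maxima, writing each block in decreasing order. There is an ascent between any two consecutive blocks, so the runs of this permutation are the blocks of $\pi$.
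\end{proof}

\begin{example}
For $n=4$, the permutations $n\sigma$, divided into runs, are
\[4321,\qquad 431|2,\qquad 421|3,\qquad 41|32,\qquad 42|31,\qquad 41|2|3.\]
The corresponding values of $\Fup(n\sigma)!$ are $1,2,2,2,1,3$. Hence
\[K_4=H_{1234}-\tfrac12H_{134|2}-\tfrac12H_{124|3}-\tfrac12H_{14|23}-H_{13|24}+\tfrac13H_{14|2|3}.\]
The partition $15|24|3$ arises from $51|42|3$, whose forest is a path with three vertices, and from $51|3|42$, whose forest has one edge. Thus $\beta(15|24|3)=\frac16+\frac12=\frac23$.
\end{example}

\section{Cumulants of Some Distributions}\label{sec:distributions}

In this section, all cumulants are evaluated at copies of one real random variable.

\subsection{Bernoulli Distributions}

Suppose $X$ equals $1$ with probability $p$ and equals $0$ otherwise. Its ordinary moment series is $M(z)=1+pz/(1-z)$. From $\sum_nB_nz^n=1-1/M(z)$, we get $B_n=p(1-p)^{n-1}$. If $\asc(\sigma)$ is the number of ascents of $\sigma$, then $n\sigma$ has $\asc(\sigma)+1$ runs. Hence \cref{thm:perms} gives
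\[C_n^q=p\sum_{\sigma\in\Sym_{n-1}}q^{\inv(s(\sigma))}(-p)^{\asc(\sigma)}(1-p)^{n-1-\asc(\sigma)}.\]
These $q$-cumulants thus encode the joint distribution of $\asc(\sigma)$ and $\inv(s(\sigma))$. They interpolate between the Narayana polynomials at $q=0$ and the Eulerian polynomials at $q=1$.

\subsection{Full Binary Plane Trees}

If $X$ is uniform on $\{-1,1\}$, then $B_2=1$ and all other Boolean cumulants vanish. The skeletons whose blocks all have size $2$ are the \dfn{full} trees, in which every vertex has zero or two children. Therefore
\[(-1)^kC^q_{2k+2}=\sum_Sq^{\inv(\rho(S))},\]
summed over the full decreasing trees on $[2k+1]$. For $k=0,1,2$, these polynomials are
\[1,\qquad 1+q,\qquad 2+4q+4q^2+4q^3+2q^4.\]
They give the Catalan numbers at $q=0$ and the tangent numbers at $q=1$.

The arcsine distribution of variance $1$ has $H_2=1$ and no other nonzero monotone cumulants. By \eqref{eq:frommono}, its classical cumulants are sums over the same trees:
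\[(-1)^kK_{2k+2}=\sum_S\frac{1}{\Fup(S)!}.\]
The first values are $1$, $3/2$, and $10$.

\subsection{Uniquely Sorted Permutations}

A permutation is \dfn{uniquely sorted} if it has exactly one preimage under $s$. Defant, Engen, and Miller \cite{DEM} showed that these permutations are counted by Lassalle's sequence, which consists of the absolute values of the even classical cumulants of the semicircular distribution. We obtain a $q$-analogue.

\begin{corollary}
For the standard semicircular distribution and every $k\geq0$,
\[(-1)^kC^q_{2k+2}=\sum_{\substack{w\in\Sym_{2k+1}\\ \textup{uniquely sorted}}}q^{\inv(w)}.\]
\end{corollary}

\begin{proof}
The only nonzero free cumulant is $R_2=1$. By \eqref{eq:fromfree}, the left side is the sum of $q^{\inv(\rho(S))}$ over the skeletons $S\in\Skel([2k+2])$ that have no rising forks and have all blocks of size $2$. By \cref{lem:word}, the descents of $\rho(S)$ correspond to the non-rising forks of $S$. A marked fork is always rising, so each non-rising fork has a block of size at least $2$, as does $\boxminus$. Hence the skeletons in question are exactly those for which $\rho(S)$ has $k$ descents. It is shown in \cite[Section~3]{DEM} that a permutation in $\Sym_{2k+1}$ is uniquely sorted if and only if it lies in the image of $s$ and has $k$ descents. Postorder reading is therefore a bijection from these skeletons to the uniquely sorted permutations.
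\end{proof}

For $k=2$, the uniquely sorted permutations are $21435$, $31425$, $32145$, $32415$, and $42135$, so $C_6^q=q^2+2q^3+2q^4$.

\begin{thebibliography}{99}

\bibitem{AHLV} O. Arizmendi, T. Hasebe, F. Lehner, and C. Vargas, Relations between cumulants in noncommutative probability. \emph{Adv. Math.} \textbf{282} (2015), 56--92.

\bibitem{BN} S. T. Belinschi and A. Nica, $\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples. \emph{Adv. Math.} \textbf{217} (2008), 1--41.

\bibitem{Blitvic} N. Blitvi\'c, The $(q,t)$-Gaussian process. \emph{J. Funct. Anal.} \textbf{263} (2012), 3270--3305.

\bibitem{CEPP} A. Celestino, K. Ebrahimi-Fard, F. Patras, and D. Perales Anaya, Cumulant-cumulant relations in free probability theory from Magnus' expansion. \emph{Found. Comput. Math.} \textbf{22} (2022), 733--755.

\bibitem{Defant} C. Defant, Troupes, cumulants, and stack-sorting. \emph{Adv. Math.} \textbf{399} (2022), 108270.

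\bibitem{DEM} C. Defant, M. Engen, and J. A. Miller, Stack-sorting, set partitions, and Lassalle's sequence. \emph{J. Combin. Theory Ser. A} \textbf{175} (2020), 105275.

\bibitem{DL} C. Defant and M. Lee, Boolean, free, and classical cumulants as tree enumerations. arXiv:2409.05219.

\bibitem{HS} T. Hasebe and H. Saigo, Joint cumulants for natural independence. \emph{Electron. Commun. Probab.} \textbf{16} (2011), 491--506.

\bibitem{JV} M. Josuat-Verg\`es, Cumulants of the $q$-semicircular law, Tutte polynomials, and heaps. \emph{Canad. J. Math.} \textbf{65} (2013), 863--878.

\bibitem{Lehner} F. Lehner, Free cumulants and enumeration of connected partitions. \emph{European J. Combin.} \textbf{23} (2002), 1025--1031.

\bibitem{Murua} A. Murua, The Hopf algebra of rooted trees, free Lie algebras, and Lie series. \emph{Found. Comput. Math.} \textbf{6} (2006), 387--426.

\bibitem{Nica} A. Nica, A one-parameter family of transforms, linearizing convolution laws for probability distributions. \emph{Comm. Math. Phys.} \textbf{168} (1995), 187--207.

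\bibitem{SW} R. Speicher and J. Wysocza\'nski, Mixtures of classical and free independence. \emph{Arch. Math.} \textbf{107} (2016), 445--453.

\end{thebibliography}

\end{document}
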